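\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\p}{\partial}

\title{A Short Proof of Exponential Vorticity Hessian Growth\\ in a Two-Dimensional Capillary Drop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Z.~Hu proved that a circular drop of ideal fluid with surface tension admits arbitrarily small smooth initial velocities for which the vorticity Hessian grows exponentially as long as the solution stays regular. We give a short, self-contained proof. The Biot--Savart integral is computed at a single point, and the mean value theorem replaces the velocity estimates of Kiselev--\v Sver\'ak and Zlato\v s. The free boundary is controlled by the classical isoperimetric inequality.
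\end{abstract}

\section{Introduction}

Let a drop of ideal fluid occupy a bounded, simply connected domain $\calD_t\subset\R^2$ with boundary $\Gamma_t$. Its velocity $u$ and pressure $p$ obey
\begin{equation}\label{eq:euler}
\p_tu+u\cdot\nabla u+\nabla p=0,\qquad \nabla\cdot u=0\qquad\text{in }\calD_t,
\end{equation}
together with the boundary conditions
\begin{equation}\label{eq:bc}
V=u\cdot\calN,\qquad p=\sigma\calH\qquad\text{on }\Gamma_t.
\end{equation}
Here $\calN$, $V$ and $\calH$ are the outer unit normal, the normal speed and the curvature of $\Gamma_t$. We take the surface tension coefficient to be $\sigma=1$ throughout, and write $\omega=\p_1u_2-\p_2u_1$ for the vorticity.

For the Euler equations in a fixed domain, fast growth of derivatives of $\omega$ has been obtained from hyperbolic flows modeled on the cross of Bahouri and Chemin \cite{BC}. Kiselev and \v Sver\'ak \cite{KS} proved double-exponential growth of $\nabla\omega$ at the boundary of a disk. On the torus, Zlato\v s \cite{Z} sharpened their description of the velocity and proved exponential growth of $\nabla^2\omega$ for smooth data. He and Kiselev \cite{HK} extended this to the modified SQG equations. For free boundaries with surface tension, Hu, Luo and Yao \cite{HLY} proved double-exponential growth of $\nabla\omega$ in periodic water waves over a fixed bottom, and Tu \cite{Tu} treated an unbounded domain. A drop has no fixed boundary. Hu \cite{Hu} handled this case by combining the methods of \cite{HLY} and \cite{Z}.

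The purpose of this note is to give a simpler proof of Hu's theorem, which we state in the following form.

\begin{thm}\label{thm:main}
Let $\calD_0=B_2$ and $A\ge1$. There is a divergence-free field $v_0\in C^\infty(\overline{B_2})$, with $|\nabla^\perp\cdot v_0|\le1$, for which the following holds. For $\eps\in(0,\frac13)$, let $(u,\calD_t)$ be the regular solution of \eqref{eq:euler}--\eqref{eq:bc} with initial velocity $u_0=\eps v_0$, and let $T_0\in(0,\infty]$ be its lifespan. Then
\begin{equation}\label{est:main}
\sup_{t\le T}\|\nabla^2\omega(t,\cdot)\|_{L^\infty(\calD_t)}\ge\eps e^{A\eps T}\qquad\text{for every }T\in[0,T_0).
\end{equation}
\end{thm}

\begin{rmk}
\begin{enumerate}
\item The case $A=1$ gives \cite[Theorem 1.1]{Hu} with $\eps_0=\frac13$. That theorem asserts that either regularity is lost by a time $T_1(\eps)$, or the bound holds for $T>T_1(\eps)$. Here the bound holds on the whole lifespan, with no waiting time.
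\item As in \cite{Hu}, ``regular'' means of class $H^s$ with $s$ large. Smooth data determine a unique regular solution on a maximal interval $[0,T_0)$; see \cite{CS,SZ}. For such a solution, $\Gamma_t$ is a simple closed $C^2$ curve, $u$ is $C^1$ in $(t,x)$ and $C^3$ in $x$, and the flow map $\Phi_t:\calD_0\to\calD_t$ of $u$ is an area-preserving diffeomorphism.
\end{enumerate}
\end{rmk}

The only earlier proof we know of is the one in \cite{Hu}. We simplify each of its three main steps.

First, the central estimate of \cite{Hu} is an approximate Biot--Savart law valid at every point near the origin. It is derived from the Green's function of a disk and from the proof of \cite[Lemma 2.1]{Z}, in which the symmetrized kernel is estimated on up to four regions, with a cancellation in one of them. We need no such law. It is enough to know the strain $\p_1u_1$ at the origin and to have a crude bound on $\nabla^2u$.

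Second, \cite{Hu} confines the free boundary by a quantitative isoperimetric inequality and a study of inscribed and circumscribed circles. We cut the drop in half and apply the classical inequality.

Third, the particle arguments in \cite{Hu,Z,HK} distinguish cases and stop the particle at an exit time. We choose a particle that stays near the origin up to time $T$, and conclude from one inequality at that time.

\subsection{Strategy of the Proof}
We use data whose vorticity is odd in both variables, so that the origin is a stagnation point (Section \ref{sec:sym}). The free boundary cannot approach the origin, because the drop lacks the energy to split into two equal halves (Section \ref{sec:conf}).

Suppose that $|\nabla^2\omega|\le\eps m$ up to time $T$, where $m\ge1$. Then $|\nabla^2u|\le C\eps m$ near the origin. On a disk of radius comparable to $1/m$, the flow therefore differs from the linear flow $(\lambda x_1,-\lambda x_2)$, where $\lambda(t)=\p_1u_1(t,0)$, only by an error $C\eps$ in the rates (Section \ref{sec:vel}). Put $\Lambda=\int_0^T\lambda\,dt$. Up to this error and to powers of $m$, a particle that starts at distance $e^{-\Lambda}$ from the incoming axis carries vorticity $\eps e^{-\Lambda}$ to distance $e^{-\Lambda}$ from the outgoing axis. If $\nabla\omega$ vanishes on that axis, Taylor's theorem allows only $\eps e^{-2\Lambda}$ there. Thus $e^{\Lambda-C\eps T}$ is at most a power of $m$. Since the data can make $\lambda/\eps$ as large as we like, $m$ must be exponentially large (Section \ref{sec:main}).

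Several of these ideas are borrowed. The data with a cubic zero on the outgoing axis, and the use of a $T$-dependent particle under an assumed bound on derivatives, are due to Zlato\v s \cite{Z}; an earlier conditional argument of this kind is in \cite{D}. He and Kiselev \cite{HK} use a Hessian bound to control the near field, through kernel estimates, and finish with the same Taylor bound as ours. The lower bound for the strain integral by conservation of area comes from \cite{KS}. The strain at the origin of an odd-odd flow is also central in the work of Bourgain and Li \cite{BL}. Treating the effect of the free boundary as a harmonic field bounded by the kinetic energy is an idea of \cite{HLY}, and the bound on the kinetic energy of the drop is from \cite{Hu}. All of these facts are proved below in the form needed.

We write $B_r$ for the open disk of radius $r$ about the origin, $x^\perp=(-x_2,x_1)$ and $\nabla^\perp=(-\p_2,\p_1)$. The letter $C$ stands for varying absolute constants, and $C_0$ for a fixed one.

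\section{Symmetry and Conservation Laws}\label{sec:sym}

This section records the standard facts that we need.

\begin{defn}
A vector field $u$ on a domain $D$ is symmetric if $RD=D$ and $u(Rx)=Ru(x)$ whenever $R$ is the reflection in a coordinate axis.
\end{defn}

For a symmetric field, $u_j$ vanishes on $\{x_j=0\}$ and $\omega$ is odd in each variable. In particular $\omega$ vanishes on both axes, and $\nabla\omega(0)=0$. Let $K(t)=\frac12\int_{\calD_t}|u|^2dx$ be the kinetic energy, and let $L(t)$ be the length of $\Gamma_t$.

\begin{lem}\label{lem:basic}
A regular solution with symmetric initial data remains symmetric, and $\Phi_t$ and $\Phi_t^{-1}$ preserve each axis and each open quadrant. Moreover,
\begin{equation}\label{eq:cons}
\omega(t,\Phi_t(x))=\omega_0(x),\qquad K(t)+L(t)=K(0)+L(0).
\end{equation}
\end{lem}

\begin{proof}
If $(u,p,\calD_t)$ is a solution, so is $(Ru(t,Rx),p(t,Rx),R\calD_t)$. The two have the same data, so they coincide. Since $u_j=0$ on $\{x_j=0\}$, uniqueness for ODEs shows that a trajectory which meets an axis lies on it at all times.

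The curl of \eqref{eq:euler} is $\p_t\omega+u\cdot\nabla\omega=0$, which gives the first identity. The second follows from \eqref{eq:euler}, \eqref{eq:bc} and the first variation of length:
\[
K'(t)=-\int_{\calD_t}u\cdot\nabla p\,dx=-\int_{\Gamma_t}\calH V\,dS=-L'(t).\qedhere
\]
\end{proof}

\section{A Confinement Lemma by Bisection}\label{sec:conf}

We next show that the fluid always covers the unit disk. The only tool is the isoperimetric inequality: a rectifiable Jordan curve enclosing area $a$ has length at least $\sqrt{4\pi a}$.

\begin{lem}\label{lem:conf}
Let $u_0$ be symmetric on $\calD_0=B_2$, with $K(0)\le1$. Then $K(t)\le K(0)$ and $\overline{B_1}\subset\calD_t$ for all $t\in[0,T_0)$.
\end{lem}

\begin{proof}
Since $|\calD_t|=4\pi$, we have $L(t)\ge4\pi=L(0)$. Hence \eqref{eq:cons} gives $K(t)\le K(0)$. It also gives $L(t)\le4\pi+1$.

The origin is fixed by the flow, so it lies in $\calD_t$. Let $q$ be a point of $\Gamma_t$ nearest to the origin, and set $\rho=|q|$. Then $B_\rho\subset\calD_t$, and $-q\in\Gamma_t$ by symmetry. The segment from $q$ to $-q$ cuts $\calD_t$ into two Jordan domains, each containing one half of $B_\rho$. The map $x\mapsto-x$ interchanges them, so each has area $2\pi$ and perimeter $\frac12L(t)+2\rho$. Therefore $\frac12L(t)+2\rho\ge2\sqrt2\,\pi$, and
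\[
\rho\ge(\sqrt2-1)\pi-\tfrac14>1.\qedhere
\]
\end{proof}

\section{A Linear Approximation of the Velocity}\label{sec:vel}

The following proposition takes the place of the approximate Biot--Savart law in \cite{Hu}. It concerns a vector field at one instant.

\begin{prop}\label{prop:key}
Let $u\in C^3(\overline{B_1})$ be symmetric and divergence-free, with $\|u\|_{L^2(B_1)}\le4\eps$ and $\|\omega\|_{L^\infty(B_1)}\le\eps$. Set $\lambda=\p_1u_1(0)$ and $M=\|\nabla^2\omega\|_{L^\infty(B_1)}$. There is an absolute constant $C_0$ such that
\begin{equation}\label{est:strain}
\left|\lambda-\frac1\pi\int_{B_{1/2}}\frac{y_1y_2}{|y|^4}\,\omega(y)\,dy\right|\le C_0\eps
\end{equation}
and, for all $x\in B_{1/2}$ off the axes,
\begin{equation}\label{est:linear}
\left|\frac{u_1(x)}{x_1}-\lambda\right|+\left|\frac{u_2(x)}{x_2}+\lambda\right|\le C_0(\eps+M)|x|.
\end{equation}
\end{prop}

\begin{proof}
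Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{3/4}$, and write
\[
u=U+w,\qquad U=\frac{x^\perp}{2\pi|x|^2}*(\chi\omega).
\]
Since $\nabla\omega(0)=0$, we have $|\nabla\omega|\le CM$ on $B_1$, so $|\nabla^2(\chi\omega)|\le C(\eps+M)$. The kernel is locally integrable. Letting derivatives fall on $\chi\omega$, we obtain
\[
|U|\le C\eps,\qquad|\nabla^2U|\le C(\eps+M)\qquad\text{on }B_1.
\]
In $B_{3/4}$ the field $w$ has zero divergence and zero curl, so it is harmonic there. As $\|w\|_{L^2(B_1)}\le C\eps$, the interior estimates for harmonic functions give
\[
|\nabla w|+|\nabla^2w|\le C\eps\qquad\text{on }B_{1/2}.
\]

To prove \eqref{est:strain}, integrate by parts:
\[
\p_1U_1(0)=\frac1{2\pi}\int\frac{y_2}{|y|^2}\,\p_1(\chi\omega)\,dy=\frac1\pi\int\frac{y_1y_2}{|y|^4}\,\chi\omega\,dy.
\]
Because $\omega(y)=O(|y|^2)$, the last integral converges absolutely and there is no boundary term at the origin. The region $|y|\ge\frac12$ contributes at most $C\eps$, and $|\p_1w_1(0)|\le C\eps$. This gives \eqref{est:strain}.

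To prove \eqref{est:linear}, recall that $u_j=0$ on $\{x_j=0\}$. By the mean value theorem, $u_j(x)/x_j=\p_ju_j(\xi)$ for some $\xi$ with $|\xi|\le|x|$ (no summation in $j$). Since $|\nabla^2u|\le C(\eps+M)$ on $B_{1/2}$, this differs from $\p_ju_j(0)$ by at most $C(\eps+M)|x|$. Finally, $\p_1u_1(0)=\lambda=-\p_2u_2(0)$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a number $k>4$ to be fixed in Step 1, let
\[
f(x)=\tanh(kx_1)\tanh^3(kx_2).
\]
Let $\psi\in C^\infty(\overline{B_2})$ solve $\Delta\psi=f$ in $B_2$ with $\psi=0$ on $\p B_2$, and put $v_0=\nabla^\perp\psi$. Like $f$, the function $\psi$ is odd in each variable. Thus $u_0=\eps v_0$ is symmetric, and $\omega_0=\eps f$.

The first Dirichlet eigenvalue of $B_2$ is at least that of the square $(-2,2)^2$, which is $\pi^2/8>1$. Hence $\|v_0\|_{L^2}^2=-\int f\psi\le\|f\|_{L^2}\|v_0\|_{L^2}$, and so $\|v_0\|_{L^2}\le\sqrt{4\pi}<4$. For $\eps<\frac13$ this gives $K(0)\le8\eps^2<1$. By Lemmas \ref{lem:basic} and \ref{lem:conf}, Proposition \ref{prop:key} applies to $u(t,\cdot)$ for every $t<T_0$, whatever the value of $k$. We write
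\[
\lambda(t)=\p_1u_1(t,0),\qquad\Lambda(t)=\int_0^t\lambda(s)\,ds.
\]

\medskip
\noindent\textbf{Step 1. The strain at the origin is large.}
Since $\tanh1>\frac34$, we have $|f|\ge\frac14$ outside the two strips $\{|x_j|<1/k\}$. These cover an area of at most $16/k$ in $B_2$. The flow transports $\omega$ and preserves area and quadrants. Therefore $y_1y_2\,\omega(t,y)\ge0$ in $\calD_t$, and $|\omega(t,\cdot)|\ge\eps/4$ outside a set of area at most $16/k$.

On the annulus $k^{-1/2}<|y|<\frac12$, the function $|y_1y_2|/|y|^4$ is at most $k/2$ and has integral $\log(k/4)$. Consequently
\[
\int_{B_{1/2}}\frac{y_1y_2}{|y|^4}\,\omega(t,y)\,dy\ge\frac\eps4\left(\log\frac k4-8\right).
\]
By \eqref{est:strain}, we can fix $k$, depending only on $A$, so that
\begin{equation}\label{est:lambda}
\lambda(t)\ge3(A+C_0)\eps\qquad\text{for all }t<T_0.
\end{equation}

\medskip
\noindent\textbf{Step 2. The vorticity is flat on the outgoing axis.}
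Both $\omega_0$ and $\nabla\omega_0$ vanish on $\{x_2=0\}$, and $\Phi_t^{-1}$ preserves this axis. By the chain rule, $\omega(t,\cdot)=\omega_0\circ\Phi_t^{-1}$ and its gradient also vanish there. Taylor's theorem in $x_2$ gives
\begin{equation}\label{est:flat}
|\omega(t,x)|\le\tfrac12\|\nabla^2\omega(t,\cdot)\|_{L^\infty(B_1)}\,x_2^2\qquad\text{for }x\in B_1.
\end{equation}

\medskip
\noindent\textbf{Step 3. One particle.}
Suppose that \eqref{est:main} fails for some $T\in[0,T_0)$. Set
\[
m=e^{A\eps T},\qquad r=\frac1{4m},\qquad h=re^{-\Lambda(T)-C_0\eps T},
\]
so that $0<h\le r\le\frac14$ and $|\nabla^2\omega|\le\eps m$ for $t\le T$. For these times and for $x\in B_{2r}\subset B_{1/2}$, the right side of \eqref{est:linear} is at most $C_0\cdot2\eps m\cdot2r=C_0\eps$.

Consider the trajectory $X(t)=\Phi_t(h,r)$, which lies in the open first quadrant. As long as $t\le T$ and $X$ has not left $B_{2r}$, we have $(\log X_1)'\le\lambda+C_0\eps$ and $(\log X_2)'\le-\lambda+C_0\eps$. Integrating, and using \eqref{est:lambda} and the choice of $h$, we find
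\begin{equation}\label{est:traj}
X_1(t)\le he^{\Lambda(t)+C_0\eps t}\le r,\qquad X_2(t)\le re^{-\Lambda(t)+C_0\eps t}\le r.
\end{equation}
Thus $|X|\le\sqrt2\,r$, so $X$ cannot reach $\p B_{2r}$, and \eqref{est:traj} holds on all of $[0,T]$.

By concavity, $\tanh(ks)\ge\tanh(4s)\ge3s$ for $0\le s\le\frac14$. Together with \eqref{eq:cons}, \eqref{est:flat} and \eqref{est:traj}, this gives
\[
81\,\eps hr^3\le\omega_0(h,r)=\omega(T,X(T))\le\tfrac12\,\eps m\,r^2e^{-2\Lambda(T)+2C_0\eps T}.
\]
Substituting the values of $h$ and $r$, we obtain
\[
e^{\Lambda(T)-3C_0\eps T}\le\frac{m}{162\,r^2}=\frac{8}{81}\,m^3.
\]
By \eqref{est:lambda}, the left side is at least $e^{3A\eps T}=m^3$. This contradiction proves \eqref{est:main}.
\end{proof}

\end{document}
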